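\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\ealg}{\mathrm{e}_{\mathrm{alg}}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Degrees of Mapping Classes on Absolute and Relative Character Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hadari showed that on the character variety of a surface with boundary, for many classical groups, the algebraic entropy of a mapping class equals its spectral radius. We determine the degree itself up to a uniform factor, for all compact oriented surfaces and all non-abelian connected reductive groups. We then prescribe the conjugacy classes on the boundary. In positive genus, for every simple complex group, we find exactly when Hadari's formula survives: it fails only for an explicit list of pairs of classes in types $B$, $C$, $F_4$ and $G_2$. In genus zero we find the formula that replaces it for $GL_N(\C)$ and arbitrary classes.
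\end{abstract}

\section{Introduction}

Let $S=S_{g,b}$ be a compact connected oriented surface of genus $g$ with $b\ge0$ boundary components, and let $\pi$ be its fundamental group. We write $\Mod(S)$ for the mapping class group, with the boundary fixed pointwise. For a reductive group $G$, it acts on the \textit{character variety} $\X=\Hom(\pi,G)/\!/G$. Given conjugacy classes $\cC=(C_1,\dots,C_b)$ in $G$, it preserves the \textit{relative character variety} $\X_\cC\subset\X$, which is the image of the set of representations sending the $i$-th boundary component into $\overline{C_i}$ for all $i$.

Fix an affine embedding of $\X$. If $Y\subset\X$ is closed and invariant, let $\deg(f;Y)$ be the least degree of polynomials that express the action of $f\in\Mod(S)$ on $Y$. The exponential growth rate of $\deg(f^n;Y)$ is the \textit{algebraic entropy} $\ealg(f;Y)$. Hadari \cite{H} introduced this invariant, following Bellon and Viallet \cite{BV}. For $b\ge1$ and a list of real and complex classical groups, he proved that $\ealg(f;\X)$ equals the \textit{spectral radius} $\rho(f)$, the exponential growth rate of $f$ on conjugacy classes in $\pi$.

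We compare degrees with the \textit{stretch} $\|f\|$, the least Lipschitz constant of an automorphism of $\pi$ representing $f$. The growth rate of $\|f^n\|$ is $\rho(f)$. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to positive factors that do not depend on $f$.

\begin{theorem}\label{t1}
Let $G$ be a reductive group over an algebraically closed field of any characteristic, whose identity component is not a torus. For every $S$, closed or not, and all $f\in\Mod(S)$,
$$\deg(f;\X)\asymp\|f\|.$$
In particular $\ealg(f;\X)=\rho(f)$.
\end{theorem}

Thus the iterates of a pseudo-Anosov class with dilatation $\lambda(f)$ have degree comparable to $\lambda(f)^n$. Extending scalars does not change degrees, so real forms are covered too.

When $b\ge1$ the boundary traces are invariant, so the dynamics takes place on the varieties $\X_\cC$. These can have large codimension in $\X$, and our main results concern them. In Section 4 we define \textit{exceptional pairs} of conjugacy classes. They occur only in types $B$, $C$, $F_4$ and $G_2$.

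\begin{theorem}\label{t2}
Let $G$ be a connected simple complex algebraic group, let $\chi(S)<0$, and let $C_1,\dots,C_b$ be any non-central classes. If $g=0$, assume that they can be divided into two families, each with Zariski dense product in $G$.
\begin{enumerate}
\item If no two of the $C_i$ form an exceptional pair, then $\deg(f;\X_\cC)\asymp\|f\|$, and so $\ealg(f;\X_\cC)=\rho(f)$ for all $f\in\Mod(S)$.
\item Otherwise, some pseudo-Anosov class acts on $\X_\cC$ as the identity.
\end{enumerate}
\end{theorem}

Simple groups are allowed a finite center. The assumption in genus zero holds if $b\ge2\dim G$, or if $b\ge4$ and two of the classes are regular semisimple. For linear groups we can remove it, but the answer changes. For $I\subset\{1,\dots,b\}$, let $f_I$ be the mapping class obtained from $f$ by capping the boundary components outside $I$ with discs. For a class $C\subset GL_N(\C)$ and $c\in C$, put $r(C)=r(c)=\min_{\nu\in\C}\rk(c-\nu)$.

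\begin{theorem}\label{t3}
Let $g=0$, let $G=GL_N(\C)$ or $SL_N(\C)$, and let $\cC$ be any tuple of classes with $\X_\cC\ne\emptyset$. There is a family $\mathcal I$ of subsets of $\{1,\dots,b\}$ such that, for all $f\in\Mod(S)$,
$$\deg(f;\X_\cC)\asymp\max_{I\in\mathcal I}\|f_I\|,\qquad \ealg(f;\X_\cC)=\max_{I\in\mathcal I}\rho(f_I).$$
If $\sum r(C_i)\ge2N$, then $\mathcal I$ can be taken to consist of the single set $\{i: C_i\text{ is not scalar}\}$.
\end{theorem}

The proof produces $\mathcal I$ by a finite recursion. It can happen that no class is scalar, that the entropy is sometimes positive, and that one boundary component is nevertheless forgotten; see the example ending Section 7. For other groups we do not settle the genus zero cases left out of Theorem \ref{t2}. Nor do we compute the entropy in the presence of an exceptional pair.

For rank two representations of $S_{1,1}$ and $S_{0,4}$, degree growth was computed by Brown \cite{Br}, Iwasaki and Uehara \cite{IU}, and Cantat and Loray \cite{CL}. The last two papers treat relative varieties. Ishibashi and Kano \cite{IK,Ka} study the same question for the cluster varieties of a triangulated punctured surface. Like Hadari, we bound degrees from below by a valuation. Ours comes from twist flows \cite{Go}, which preserve the boundary classes. For $SL_2$ the resulting computation is a top term formula of a familiar kind \cite{MS,CM}, and Theorem \ref{t1} follows quickly. Most of our work goes into showing that the top term can be made non-zero when the classes are prescribed. We also use an idea of Brylinski and Kostant \cite{BK}, Katz's middle convolution \cite{Katz,DR}, and results of Crawley-Boevey and Shaw \cite{CB,CBS}.

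Sections 2 and 3 collect what we need about stretch and degree. Section 4 introduces exceptional pairs. The three theorems are proved in Sections 5, 6 and 7.

\section{The stretch of a mapping class}

A \textit{curve} is an essential, non-peripheral simple closed curve, and $i(\cdot,\cdot)$ is the geometric intersection number. See \cite{FM,FLP} for background. If $S$ contains no curve, then $\Mod(S)$ acts on $\pi$ by inner automorphisms and there is nothing to prove.

\paragraph{Definition.} Fix a finite symmetric generating set $\mathcal S$ of $\pi$. Let $\|f\|$ be the least $k\ge1$ such that some automorphism representing $f$ sends every element of $\mathcal S$ to a word of length at most $k$. Let $|\gamma|$ be the least word length in the conjugacy class of $\gamma$. As in \cite{H}, put $\rho(f)=\sup_{\gamma\ne1}\limsup_n\frac1n\log|f^n\gamma|$, with $\rho(f)=0$ if $\pi$ is trivial.

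\begin{prop}\label{stretch}
If the curves $\delta_1,\delta_2$ fill $S$, then
$$\|f\|\asymp|f\delta_1|+|f\delta_2|\asymp\sum_{j,k}i(f\delta_j,\delta_k).$$
Consequently $\rho(f)=\lim\frac1n\log\|f^n\|$.
\end{prop}

\begin{proof}
Give $S$ a hyperbolic metric with geodesic boundary, or a flat metric if $S$ is a torus. For curves $\gamma$, geodesic length is comparable to $|\gamma|$. It is also comparable to $i(\gamma,\delta_1)+i(\gamma,\delta_2)$, since both extend to positive continuous homogeneous functions on non-zero measured laminations. This is the second comparison.

Clearly $|f\gamma|\le\|f\||\gamma|$. Conversely, let $\Gamma$ be the union of geodesics representing $\delta_1,\delta_2$. As these fill, the elements of $\mathcal S$ are represented by edge loops at a vertex $p$ of $\Gamma$. Two curves in minimal position are unique up to ambient isotopy, so a representative of $f$ carries $\Gamma$ to a union of two geodesics. It sends our loops to loops of length $\lesssim|f\delta_1|+|f\delta_2|$ with a common base point. Joining that point to $p$ by a path of bounded length gives the first comparison. The last assertion follows, the limit existing because $\|\cdot\|$ is submultiplicative.
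\end{proof}

\section{Degrees and algebraic entropy}

Varieties are reduced, possibly reducible, and defined over an algebraically closed field $K$. Valuations are trivial on $K$. Let $Y$ be affine, with coordinates $x_1,\dots,x_m$. For $h\in K[Y]$, let $\deg h$ be the least degree of a polynomial representing $h$. For an endomorphism $f$, put $\deg(f;Y)=\max(1,\max_j\deg f^*x_j)$. This is submultiplicative in $f$.

If $\nu$ is a real valuation on a field to which $K[Y]$ maps, the ultrametric inequality gives
\begin{equation}\label{val}
-\nu(h)\le C_\nu\deg h\qquad(h\in K[Y]).
\end{equation}
There is a converse.

\begin{lemma}\label{rees}
There are a constant $e$ and finitely many discrete valuations $\nu_j$, each on the function field of a component of $Y$, such that $\deg h\le e+\max(0,\max_j-\nu_j(h))$ for all $h\in K[Y]$.
\end{lemma}

\begin{proof}
Let $R$ be the homogeneous coordinate ring of the projective closure of $Y$, with hyperplane at infinity $x_0=0$. Let $\widetilde Y$ be the normalization of this closure, and let the $\nu_j$ be the orders along its prime divisors at infinity. The $R$-module $\widetilde R=\bigoplus_{d\ge0}H^0(\widetilde Y,\mathcal O(d))$ is finitely generated, so one power $x_0^e$ kills all the $x_0$-power torsion in $\widetilde R/R$. If $d\ge0$ and all $-\nu_j(h)\le d$, then $x_0^dh\in\widetilde R$, and its class modulo $R$ is $x_0$-power torsion. Hence $x_0^{d+e}h\in R$, which says that $\deg h\le d+e$.
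\end{proof}

\begin{cor}\label{compare}
Let $u:W\to Y$ be an equivariant morphism of affine varieties with $\Mod(S)$-actions. If $u$ is surjective, then $\deg(f;Y)\lesssim\deg(f;W)$. If $u$ is finite, then $\deg(f;W)\lesssim\deg(f;Y)$.
\end{cor}

\begin{proof}
If $u$ is surjective, extend each $\nu_j$ to the function field of a component of $W$. By (\ref{val}), $-\nu_j(f^*x_k)=-\nu_j(f^*u^*x_k)\lesssim\deg(f;W)$. Now apply Lemma \ref{rees}.

If $u$ is finite, each coordinate $y$ of $W$ satisfies a monic equation with coefficients $a_k\in K[Y]$. For any valuation, the pole order of $f^*y$ is at most the largest pole order of the $f^*a_k$. Apply (\ref{val}) on $Y$ and Lemma \ref{rees} on $W$.
\end{proof}

\section{The action on relative character varieties}

A mapping class acts on representations by precomposition. It preserves the conjugacy class of every boundary loop, so $\X_\cC$ is a closed invariant subvariety of $\X$. Fixing the boundary classes can give the action a large kernel.

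\paragraph{Example.} In $Sp_{2n}(\C)$, with form $\omega$, let $s^2=1$ and let $u$ be a transvection along a vector $v$. Then $\omega(v,sv)=\omega(sv,v)$, so both vanish, and $u$ commutes with $sus$. It follows that $(su)^2$ commutes with $s$ and $u$. Suppose a curve cuts off a pair of pants whose other two boundary components carry the classes of $s$ and $u$. Then the square of the Dehn twist about this curve acts trivially on $\X_\cC$.

\paragraph{Definition.} Let $G$ be a simple complex group with two root lengths, and let $T$ be a maximal torus. Two non-central classes form an \textit{exceptional pair} if
\begin{enumerate}
\item one of them contains an element $s\in T$ on which every long root is trivial, and
\item the other is $z\exp(\mathcal O)$, where $z$ is central and $\mathcal O$ is a nilpotent orbit whose closure contains no short root vector.
\end{enumerate}
We use only this definition. The closure order on nilpotent orbits turns it into the following list, up to isogeny and central factors.
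\begin{center}
\begin{tabular}{l|l|l}
$G$ & first class & second class\\ \hline
$SO_{2n+1}$ & $\mathrm{diag}(1,-1,\dots,-1)$ & $u\ne1$ with $(u-1)^2=0$\\
$Sp_{2n}$ & non-central involutions & transvections\\
$F_4$ & involutions with centralizer of type $B_4$ & long root elements\\
$G_2$ & elements with centralizer $SL_3$ & long root elements
\end{tabular}
\end{center}

\section{Proof of Theorem 1}

\subsection{The upper bound}

\begin{prop}[the upper bound]\label{upper}
For every closed invariant $Y\subset\X$ we have $\deg(f;Y)\lesssim\|f\|$.
\end{prop}

\begin{proof}
Embed $G$ in some $GL_N$, and use the entries of the matrices $\psi(s)$, $s\in\mathcal S$, as coordinates on $\Hom(\pi,G)$. Some automorphism representing $f$ acts in these coordinates with degree at most $\|f\|$. The quotient map onto $\X$ is surjective, so the argument of Corollary \ref{compare} gives $\deg(f;\X)\lesssim\|f\|$. Now restrict to $Y$.
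\end{proof}

\subsection{The lower bound}

Extend the order of the pole at $t=\infty$ to an algebraic closure of $K(t)$.

\begin{prop}[the lower bound]\label{lower}
Let $Y\subset\X$ be closed and invariant. Let $\psi_t:\pi\to G(K[t^{\pm1}])$ be a family of representations with characters in $Y$, let $V$ be a $G$-module, and let $\delta$ be a curve. Suppose that for every oriented curve $\gamma$ crossing $\delta$, some eigenvalue of $\psi_t(\gamma)$ on $V$ has a pole of order at least $i(\gamma,\delta)$. Then $\deg(f;Y)\asymp\|f\|$.
\end{prop}

\begin{proof}
Fix a curve $\gamma$. The coefficients of its characteristic polynomial on $V$ are regular functions on $Y$. If $f\gamma$ crosses $\delta$, the pullback of one of them by $f$ has a pole of order at least $i(f\gamma,\delta)$ along $\psi_t$. So (\ref{val}) gives $i(f\gamma,\delta)\lesssim\deg(f;Y)$. Choose $h\in\Mod(S)$ such that $\delta$ and $h\delta$ fill. Then also
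$$i(f\gamma,h\delta)=i(h^{-1}f\gamma,\delta)\lesssim\deg(h^{-1}f;Y)\lesssim\deg(f;Y).$$
Take $\gamma=\delta$ and $\gamma=h\delta$, and use Propositions \ref{stretch} and \ref{upper}.
\end{proof}

\paragraph{Transverse framings.} Let $V$ be a $G$-module with a non-degenerate invariant form, symmetric or alternating. Call a cocharacter $\xi$ of $G$ \textit{proximal} if its largest weight $d$ on $V$ is positive and the corresponding weight space is a line $\ell(\xi)$. Then $\xi^{-1}$ is also proximal, and
$$\xi(t)=t^d\big(\Pi+O(t^{-1})\big),$$
where $\Pi$ has image $\ell(\xi)$ and kernel $\ell(\xi^{-1})^\perp$.

Let $P$ be a pants decomposition of $S$. Each curve of $P$ gives two boundary circles of the cut surface, which we call \textit{cuffs}. View a representation as a flat bundle. A \textit{framing} assigns to each cuff a proximal cocharacter that is parallel along it, that is, commutes with its holonomy. The two cuffs of a curve must receive inverse cocharacters. Every cuff then carries a parallel line $\ell(\xi)$.

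The framing is \textit{transverse} if the following holds for every essential simple arc in a pair of pants with both ends on cuffs: the lines at its two ends, compared by parallel transport along the arc, are not orthogonal. This is a finite set of open conditions, because a pair of pants has only six essential simple arcs up to isotopy.

\begin{lemma}\label{bend}
If $\psi$ has a transverse framing, there is a family $\psi_t$ with the same boundary classes such that, for every curve $\gamma$ crossing $P$, the trace of $\psi_t(\gamma)$ on $V$ has a pole of order at least $i(\gamma,P)$. The same is then true of some eigenvalue.
\end{lemma}

\begin{proof}
Reglue the bundle along $P$, so that a vector entering a pair of pants through a cuff with cocharacter $\xi$ is multiplied by $\xi(t)$. In minimal position, $\gamma$ is a cyclic concatenation of $m=i(\gamma,P)$ essential simple arcs. Its holonomy is conjugate to $g_m\xi_m(t)\cdots g_1\xi_1(t)$. Here $g_j$ is transport along the $j$-th arc, which runs from a cuff framed by $\xi_j$ to a cuff framed by $\xi_{j+1}^{-1}$. The coefficient of $t^{d_1+\dots+d_m}$ in the trace is $\tr(g_m\Pi_m\cdots g_1\Pi_1)$. As the $\Pi_j$ have rank one, this is non-zero provided that $\Pi_{j+1}g_j\Pi_j\ne0$ for all $j$ modulo $m$. That is the transversality condition.
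\end{proof}

\begin{lemma}\label{p1}
Consider a flat $\mathbb P^1$-bundle on a pair of pants whose holonomy has no global fixed point, with parallel sections along some boundary circles. Then no essential simple arc transports the section at one of its ends to the section at the other.
\end{lemma}

\begin{proof}
The arc and the circles it meets carry the whole fundamental group. Matching sections would therefore give a global fixed point.
\end{proof}

\paragraph{Proof of Theorem \ref{t1}.} Suppose $\chi(S)<0$. For a general $x\in K$, a pair of pants has an irreducible representation in $SL_2(K)$ with all three boundary traces equal to $x$. Glue copies of it along $P$. Take $V=K^2$ with the determinant form, and frame each curve by $\mathrm{diag}(t,t^{-1})$ in an eigenbasis of its holonomy. This framing is transverse by Lemma \ref{p1}, so Lemma \ref{bend} gives a family $\psi_t$. If $S$ is a torus, take instead $\psi_t(\gamma)=\mathrm{diag}(t^k,t^{-k})$, where $k$ is the algebraic intersection number of $\gamma$ with a fixed curve.

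Compose $\psi_t$ with a homomorphism $SL_2\to G$ with finite kernel. On a faithful $G$-module, the diagonal torus of $SL_2$ has weights $\pm j$ for some $j\ge1$. Hence Proposition \ref{lower} applies. \qed

\section{Proof of Theorem 2}

Let $T\subset G$ be a maximal torus and $W$ the Weyl group. We write $\fz(\cdot)$ for centralizers in the Lie algebra $\fg$. For a root $\alpha$, let $L_\alpha$ be the subgroup generated by $T$ and the root groups of $\pm\alpha$. Say that a class \textit{has type} $\alpha$ if its closure contains an element of $L_\alpha$ that is not central in $L_\alpha$. This depends only on the length of $\alpha$.

\subsection{Exceptional pairs}

\begin{lemma}\label{type}
If no two of the non-central classes $C_i$ form an exceptional pair, then there is a root $\alpha$ such that every $C_i$ has type $\alpha$.
\end{lemma}

\begin{proof}
Let $C$ be the class of a non-central element with Jordan decomposition $su$, $s\in T$. Since $s\in\overline C$, the class has type $\beta$ whenever $\beta(s)\ne1$.

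Suppose $C$ is not of long type. Then all long roots are roots of $Z_G(s)^\circ$. They span the dual of the Lie algebra of $T$, so every simple factor of $Z_G(s)^\circ$ contains one, and its highest root is long. If $u\ne1$, apply Borel's fixed point theorem to the projectivized closure of the $Z_G(s)^\circ$-orbit of $\log u$. It shows that $\overline C$ contains $su_\beta$, with $u_\beta\ne1$ in the root group of one of these highest roots $\beta$. This is a contradiction, so $u=1$. Hence $G$ has two root lengths, and $C$ satisfies the first condition in the definition.

Suppose $G$ has two root lengths and $C$ is not of short type. The short roots generate the root lattice, so $s$ is central, and $C$ satisfies the second condition. No non-central class satisfies both conditions. Thus, in the absence of an exceptional pair, all the $C_i$ are of long type or all are of short type.
\end{proof}

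\paragraph{Proof of Theorem \ref{t2}, part 2.} Let $s$ and $z\exp(\mathcal O)$ be as in the definition. The first step is an argument from the theory of shared orbits \cite{BK}. Let $\mathfrak m$ be the sum of the short root spaces. The closed $T$-stable cone $\overline{\mathcal O}\cap\mathfrak m$ contains no $T$-stable line, so it is zero. Hence the projection $\overline{\mathcal O}\to\fg/\mathfrak m$ is finite, and its differential at a general $e\in\mathcal O$ is injective. That is, $[\fg,e]\cap\mathfrak m=0$. Put $u=z\exp e$. Since $\im(\Ad s-1)\subset\mathfrak m$, we get
$$\im(\Ad s-1)\cap\im(\Ad u-1)=0.$$
Taking orthogonal complements gives $\fz(s)+\fz(u)=\fg$. So the $G$-orbit of $(s,u)$ is dense in the product of the two classes.

If $X\in\fz(su)$, then $\Ad(u)X-X=\Ad(s^{-1})X-X$ lies in both images, and so vanishes. Thus $Z_G(su)^\circ$ centralizes $s$ and $u$. It contains $(su)^k$ for some $k\ge1$. By density, $(c_1c_2)^k$ commutes with $c_1$ and $c_2$ for all $c_1,c_2$ in the closures of the two classes.

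Let $\gamma$ be a curve cutting off a pair of pants with the two corresponding boundary components. The twist $T_\gamma$ conjugates the fundamental group of this pair of pants by $\gamma$ and fixes that of the complement. So $T_\gamma^k$ acts trivially on $\X_\cC$, and so do its conjugates. If $\gamma$ and $h\gamma$ fill, then $T_\gamma^kT_{h\gamma}^{-k}$ is pseudo-Anosov by Thurston's construction \cite{FM}. \qed

\subsection{Framings with prescribed boundary classes}

\begin{lemma}\label{rankone}
Let $L$ be a connected reductive group of semisimple rank one, with maximal torus $T$ and coroot $\alpha^\vee$. Let $a_1,a_2\in L$ be non-central, and let $s\in T\cap a_1a_2[L,L]$. For all but finitely many $t$, the element $s\alpha^\vee(t)$ is a product of conjugates of $a_1$ and $a_2$ that have no common fixed point on the flag variety $\mathbb P^1$ of $L$.
\end{lemma}

\begin{proof}
After removing central factors we may work in $SL_2$. For suitable $p,q$ and any $x\ne0$, the two classes contain $\left(\begin{smallmatrix}p&1\\0&1/p\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}q&0\\x&1/q\end{smallmatrix}\right)$. The product has trace $pq+1/(pq)+x$. For a reducible pair, only two traces are possible.
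\end{proof}

Now assume that all the $C_i$ have type $\alpha$. Let $V$ be the irreducible module having $\alpha$ as an extreme weight. It is self-dual because $-\alpha\in W\alpha$. Its weights $\mu$ are no longer than $\alpha$, so $\langle\mu,\alpha^\vee\rangle\le2$, with equality only for $\mu=\alpha$. Hence $\alpha^\vee$ is proximal, and its line is the weight space $V_\alpha$.

An \textit{$\alpha$-frame} for $x\in G$ is a conjugate $\xi$ of $\alpha^\vee$ that commutes with $x$, such that $\Ad x-1$ is invertible on $\fg/\fz(\xi)$. In that case $\xi^{-1}$ is one too. Let $H=Z_G(\alpha^\vee)$. The pairs $(x,\xi)$ form an open subset of $G\times^HH$, and the invertibility condition says precisely that the map $(x,\xi)\mapsto x$ is \'etale there.

A \textit{block} $\Sigma$ is a union of pairs of pants of $P$, glued in the pattern of a tree, with $j\ge1$ cuffs left unglued. We call these cuffs \textit{free}, and single out one as the \textit{outer} cuff. Let $M$ be the variety of representations of $\pi_1\Sigma$ that send the components of $\partial S$ in $\Sigma$ into the given $\overline{C_i}$. It is a product of $G^{j-1}$ with some of the $\overline{C_i}$, so it is irreducible. Let $\widetilde M$ be the variety of points of $M$ equipped with a transverse framing by $\alpha$-frames.

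\begin{lemma}\label{block}
The map $\widetilde M\to M$ is \'etale with dense image. There is $s\in T$ such that, for all but finitely many $t$, some point of $\widetilde M$ has holonomy $s\alpha^\vee(t)$ and frame $\alpha^\vee$ on the outer cuff.
\end{lemma}

\begin{proof}
The variety $\widetilde M$ is open in a fibre product of \'etale maps to $M$, so it is \'etale over $M$. As $M$ is irreducible, it remains to construct the points in the second assertion. We do this inside $L=L_\alpha$.

Give each component of $\partial S$ in $\Sigma$ a non-central element of $L$ lying in $\overline{C_i}$. Give each free cuff other than the outer one a regular element of $T$. Now move through the tree towards the outer cuff. In each pair of pants, two boundary holonomies are already determined up to conjugacy in $L$. By Lemma \ref{rankone} we can arrange that they have no common fixed point on $\mathbb P^1$ and that their product is $s\alpha^\vee(t)$, for some fixed $s$. For all but finitely many $t$, no root $\beta$ with $\langle\beta,\alpha^\vee\rangle\ne0$ is trivial on this product. The product is then non-central in $L$, and $\alpha^\vee$ is an $\alpha$-frame for it.

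All the resulting lines belong to the orbit $L\cdot V_\alpha\cong\mathbb P^1$. Any two distinct lines in this orbit can be moved by $L$ to $V_\alpha$ and $V_{-\alpha}$, which are not orthogonal. So Lemma \ref{p1} gives transversality.
\end{proof}

The representations just constructed need not fit together over $S$. The lemma allows us to replace them by generic ones, which do. We use a theorem of Ellers and Gordeev, see \cite{CEG}: \textit{every non-central class $C$ meets $U^-hU^+$, for every $h\in T$.} Here $U^\pm$ are the unipotent radicals of opposite Borel subgroups containing $T$. If $x,y\in T$ are regular and $u^\pm\in U^\pm$, then $u^-x$ is $U^-$-conjugate to $x$, and $yu^+$ is $U^+$-conjugate to $y$. Taking $h=xy$, we obtain:
\begin{equation}\label{eg}
C\text{ lies in the product of any two regular semisimple classes.}
\end{equation}

\paragraph{Proof of Theorem \ref{t2}, part 1.} Choose $\alpha$ by Lemma \ref{type}. Assume first that $S\ne S_{1,1}$. By Lemma \ref{bend} and Proposition \ref{lower}, it suffices to find one transversely framed representation with boundary holonomies in the $\overline{C_i}$.

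If $g\ge1$, choose $P$ so that no pair of pants is glued to itself or contains two components of $\partial S$. For $g=1$, arrange $b\ge2$ pairs of pants in a cycle. For $g\ge2$, start from a loopless trivalent graph of genus $g$ and insert the boundary components along its edges. Each pair of pants will be a block. If $g=0$, let $P$ contain a curve separating the two given families, and take its two sides as the blocks.

In both cases the free cuffs of a block come from distinct curves. Moreover, the map $M\to(T/W)^j$ that records their holonomies is dominant, by (\ref{eg}) if $g\ge1$ and by assumption if $g=0$.

For each block, let $\Omega\subset T^j$ be the constructible set of tuples $(\tau_k)$ such that some point of $\widetilde M$ has framed holonomy conjugate to $(\tau_k,\alpha^\vee)$ on the $k$-th free cuff, for all $k$. An $\alpha$-frame for a regular element of $T$ is a cocharacter of $T$, hence is $W$-conjugate to $\alpha^\vee$. So by Lemma \ref{block}, the image of $\Omega$ in $(T/W)^j$ is dense. Therefore $\Omega$ contains a dense open subset of $T^j$.

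For each curve $\delta$ between blocks choose $\tau_\delta\in T$. With the boundary orientations, we require the framed holonomy $(\tau_\delta,\alpha^\vee)$ on one side, and its inverse on the other. The inverse is conjugate to $(w_\alpha(\tau_\delta^{-1}),\alpha^\vee)$, where $w_\alpha\in W$ is the reflection in $\alpha$. Each block can meet these requirements for a dense open set of tuples $(\tau_\delta)$. For a general tuple all blocks can, and gluing them gives the required representation.

Finally let $S=S_{1,1}$. Take $\alpha$ to be the highest root and $x\in T$ regular. By the theorem of Ellers and Gordeev with $h=1$, the class $C_1$ contains an element
$$(u^-x)(x^{-1}u^+)=n_-xn_-^{-1}\,n_+x^{-1}n_+^{-1},\qquad n_\pm\in U^\pm.$$
So $xyx^{-1}y^{-1}\in C_1$ for $y=n_-^{-1}n_+$. Let $\psi_t$ send the standard generators to $x$ and $y\alpha^\vee(t)$; their commutator does not depend on $t$. A curve meeting the first generator $m>0$ times has holonomy $\prod_{j=1}^mx^{k_j}y\alpha^\vee(t)$, up to conjugacy and inversion. Since $y\in U^-U^+$, we have $\Pi x^ky\Pi=\alpha(x)^k\Pi$. Hence the trace on the self-dual module $V$ has a pole of order $2m$, and Proposition \ref{lower} applies. \qed

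\paragraph{The assumption in genus zero.} By (\ref{eg}), the product of a regular semisimple class and a non-central class is dense. The product of any $\dim G$ non-central classes is dense as well. Indeed, let $Z\subset G$ be closed and irreducible, with $\dim ZC=\dim Z$ for a non-central class $C$. Then $Zc=Zc'$ for all $c,c'\in C$. The elements $c'c^{-1}$ generate $G$, so $Z=G$. This justifies the two sufficient conditions stated in the introduction.

\section{Proof of Theorem 3}

Now $g=0$, and a representation is a tuple of matrices $(c_1,\dots,c_b)$ with product $1$. Put $r_i=r(C_i)$. Multiplying the $c_i$ by scalars with product $1$ commutes with the action of $\Mod(S)$. In particular we can pass freely between $GL_N$ and $SL_N$.

\subsection{Large classes}

\begin{prop}\label{large}
Let $b\ge4$ and let $C_i\subset SL_N(\C)$ be non-scalar classes with $\sum r_i\ge2N$. Then $\deg(f;\X_\cC)\asymp\|f\|$.
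\end{prop}

We will attach blocks to one central pair of pants. In $SL_N$, an $\alpha$-frame amounts to an ordered pair of distinct simple eigenvalues $(\mu_+,\mu_-)$. The module $V$ is $\mathfrak{sl}_N$ with the trace form. The line of the frame is spanned by $v\otimes\phi$, where $v$ is an eigenvector for $\mu_+$ and $\phi$ is an eigencovector for $\mu_-$.

\begin{lemma}\label{rank}
For $I\ne\emptyset$, the product $x$ of a general tuple in $\prod_{i\in I}\overline{C_i}$ satisfies
$$r(x)\ge r_I:=\min\Big(N-1,\sum_{i\in I}r_i\Big).$$
\end{lemma}

\begin{proof}
The condition is open, so by induction it suffices to treat $x=c_1c_2$. Let $d$ be the largest dimension of an eigenspace of a general $x$, and suppose $d\ge2$. Near a general pair there is a holomorphic eigenvalue $\nu$ whose eigenspace $F$ has constant dimension $d$.

Given $0\ne v\in F$, choose a covector $\phi\ne0$ with $\phi x=\nu\phi$ and $\phi(v)=0$. This is possible since $d\ge2$. Differentiating $(x-\nu)v=0$ shows that $\phi(\dot xv)=0$ for every variation $\dot x$. Conjugating $c_1$ gives $\dot x=(X-c_1Xc_1^{-1})x$ with $X$ arbitrary, so $v\otimes\phi$ commutes with $c_1$. Thus every vector in $F$ is an eigenvector of $c_1$. So $F$ lies in an eigenspace of $c_1$, and hence also in one of $c_2$. These eigenspaces are in general position, which gives $d\le N-r_1-r_2$.
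\end{proof}

\begin{lemma}\label{partition}
In the setting of Proposition \ref{large}, let $N\ge3$, and exclude the case where $b=4$ and all $r_i=N/2$. Then $\{1,\dots,b\}$ has a partition into three non-empty sets with $r_{I_1}+r_{I_2}+r_{I_3}\ge2N$.
\end{lemma}

\begin{proof}
This concerns only the integers $1\le r_1\le\dots\le r_b\le N-1$. If $b\ge6$, replace $r_1,r_2$ by $r_{\{1,2\}}$. The sum stays at least $2N$, since $r_1+r_2\ge N$ implies $r_3+\dots+r_6\ge2N$. So we may assume $b\le5$.

If $b=4$, use $\{1,2\},\{3\},\{4\}$. This can fail only if $r_1+r_2\ge N\ge r_3+r_4$, which is the excluded case.

If $b=5$, use $\{1,3\},\{2,4\},\{5\}$. When $r_2+r_4<N$, the sum is unchanged. When $r_1+r_3<N\le r_2+r_4$, it is $r_1+(r_3+r_5)+N-1\ge2N$. When $r_1+r_3\ge N$, we have $r_5\ge2$, and it is $2N-2+r_5\ge2N$.
\end{proof}

\begin{lemma}\label{exist}
Let $D_1,D_2,D_3\subset SL_N(\C)$ be classes with $\sum r(D_j)\ge2N$, and let $\mu_+\ne\mu_-$ be simple eigenvalues of $D_1$. List the other $3N-2$ eigenvalues of the three classes as $\nu_l$. Suppose there is no relation $\mu_+^{k_+}\mu_-^{k_-}\prod\nu_l^{k_l}=1$ with integer exponents in $[-N,N]$ and $k_+\ne k_-$. Then $x_1x_2x_3=1$ has an irreducible solution with $x_j\in D_j$.
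\end{lemma}

\begin{proof}
We recall the criterion of \cite[Theorem 1.1]{CBS}. List the roots $\zeta_{j1},\dots,\zeta_{jw_j}$ of the minimal polynomial of $x_j\in D_j$, with multiplicity. Form the star-shaped graph with center $0$ and legs $[j,1],\dots,[j,w_j-1]$. Let $(\cdot,\cdot)$ be the form given by its Cartan matrix, and put $p(e)=1-\frac12(e,e)$. Define a vector $d$ by $d_0=N$ and $d_{jk}=\rk\prod_{l\le k}(x_j-\zeta_{jl})$. For an integer vector $e$ put $\zeta^{[e]}=\prod\zeta_{jk}^{\,e_{j,k-1}-e_{jk}}$, where $e_{j0}=e_0$ and $e_{jw_j}=0$. An irreducible solution exists if $d$ is a positive root, $\zeta^{[d]}=1$, and
\begin{equation}\label{sigma}
p(d)>p(e^1)+\dots+p(e^n)
\end{equation}
whenever $d$ is a sum of $n\ge2$ positive roots $e^l$ with $\zeta^{[e^l]}=1$.

Here $\zeta^{[d]}$ is a product of determinants, so it equals $1$. Order the $\zeta_{jk}$ so that the drops $d_{j,k-1}-d_{jk}$ are non-increasing along each leg, with $\mu_+,\mu_-$ last in the first leg. Then $d_{j1}=r(D_j)$, and the first leg ends with the entries $2,1$. By this ordering and the inequality $\sum r(D_j)\ge2N$, the vector $d$ pairs non-positively with every coordinate vector. So it lies in the fundamental region, and is a root.

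For a vector in the fundamental region, \cite[Theorem 8.1]{CB} with parameter zero says that (\ref{sigma}) holds for all decompositions into positive roots, except in the following cases.
\begin{enumerate}
\item The graph is extended Dynkin and $d$ is a proper multiple of its minimal imaginary root.
\item Some separating edge has the entry $1$ at both ends.
\item Some separating edge joins a vertex with entry $1$ to an extending vertex of an extended Dynkin graph. That graph is one side of the edge, and on it $d$ is a proper multiple of the minimal imaginary root.
\end{enumerate}
The first case is impossible because $d$ has an entry $1$. The second is impossible because the entries strictly decrease along the legs. In the third, the vertex with entry $1$ is a leaf and all other entries exceed $1$, so this vertex ends the first leg. Deleting the last two vertices of that leg then leaves a Dynkin graph.

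In this last case, let $e$ be one of the $e^l$. The hypothesis forces the exponents of $\mu_+$ and $\mu_-$ in $\zeta^{[e]}$ to agree. So the entries of $e$ at those two vertices are $0,0$ or $2,1$. Thus one of $e$ and $d-e$, call it $e'$, is non-zero and supported on a Dynkin graph. It follows that $(e,d-e)=(e',d)-(e',e')\le-2$. Therefore
$$p(d)-\sum_lp(e^l)=1-n-\tfrac12\sum_l(e^l,d-e^l)\ge1.\qedhere$$
\end{proof}

The next lemma applies even when the solution is rigid.

\begin{lemma}\label{pants}
Suppose a pair of pants has an irreducible representation with boundary classes $D_1,D_2,D_3$. Frame some of its boundary circles by ordered pairs of distinct simple eigenvalues. Then the framing is transverse for some representation with the same classes.
\end{lemma}

\begin{proof}
We have $\tr\big((v\otimes\phi)(v'\otimes\phi')\big)=\phi(v')\phi'(v)$. So transversality amounts to finitely many open conditions of the following two kinds.
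\begin{enumerate}
\item[(i)] The boundary holonomies are $x,y,(xy)^{-1}$. The vector $v$ is an eigenvector of $x$ and $\phi$ is an eigencovector of $y$, for given simple eigenvalues. We need $\phi(v)\ne0$.
\item[(ii)] The boundary holonomies are $a_1,a_2,x^{-1}$ with $x=a_1a_2$. We have $xv=\mu v$ and $\eta x=\mu'\eta$, for given simple eigenvalues $\mu\ne\mu'$. We need $\eta(a_1v)\ne0$.
\end{enumerate}
An arc from a circle to itself also requires $\eta(a_1^{-1}v)\ne0$. This is (ii) for the factorization $x=a_2(a_2^{-1}a_1a_2)$, since $a_2v=\mu a_1^{-1}v$.

It suffices to show that each condition is dense among irreducible representations with the given classes. We show that at any such representation, the function in question has non-zero derivative along some deformation.

Let $(p,q)$ be an irreducible pair, and take centralizers in $\mathfrak{gl}_N$. Since $\fz(p)\cap\fz(pq)$ consists of scalars, the images of $1-\Ad p$ and $1-\Ad pq$ span $\mathfrak{sl}_N$. So the set of $h\in GL_N$ for which $hph^{-1}q$ is conjugate to $pq$ is smooth at $1$. Its tangent space consists of the $X$ with $X-pXp^{-1}\perp\fz(pq)$. This is the orthogonal complement of
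\begin{equation}\label{conormal}
\{E-p^{-1}Ep:\ E\in\fz(pq)\}.
\end{equation}

\textit{Case (i).} Take $(p,q)=(x,y)$. The derivative of $\phi(hv)$ is $X\mapsto\tr(X(v\otimes\phi))$. Suppose it vanishes on the tangent space. Then $v\otimes\phi=E-E'$, where $E\in\fz(xy)$ and $E'=x^{-1}Ex=yEy^{-1}$. Subtracting a scalar, we may assume that $E$ and $E'$ are singular. They are non-zero and have the same rank. If $\phi$ vanishes on $\ker E$, then $\ker E=\ker E'$. Otherwise $v\in\im E'$, and so $\im E=\im E'$. Either way we get a proper non-zero subspace invariant under $x$ and $y$, a contradiction.

\textit{Case (ii).} Take $(p,q)=(a_1^{-1},x)$, so that $x$, $v$ and $\eta$ stay fixed. Put $\phi=\eta a_1$ and $n=v\otimes\phi$. The derivative of $\eta(ha_1h^{-1}v)$ is $X\mapsto\tr(X(a_1na_1^{-1}-n))$. Suppose it vanishes on the tangent space. By (\ref{conormal}) there is $E_2\in\fz(a_2)$ such that $E_1=n+E_2$ lies in $\fz(a_1)$. Thus
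\begin{equation}\label{rel}
E_1-E_2=v\otimes\phi,\qquad a_2v=\mu a_1^{-1}v,\qquad\phi a_2=\mu'\phi a_1^{-1}.
\end{equation}

We first show that $E_1$ and $E_2$ have the same eigenvalues. Over $\C(z)$, put $R_j=(z-E_j)^{-1}$ and
$$\kappa=1+\phi R_1v=\frac{\det(z-E_2)}{\det(z-E_1)}.$$
From $R_1-R_2=R_1nR_2=R_2nR_1$ we get $R_1v=\kappa R_2v$ and $\phi R_1=\kappa\phi R_2$. As $R_j$ commutes with $a_j$, (\ref{rel}) gives
$$\mu\,\phi R_1a_1^{-1}v=\kappa\,\phi R_2a_2v=\mu'\phi R_1a_1^{-1}v.$$
Since $\mu\ne\mu'$, we have $\phi R_2a_2v=0$, and hence $R_1a_2v=R_2a_2v$. Therefore
$$a_2R_2v=R_1a_2v=\mu a_1^{-1}R_1v=\mu\kappa\,a_1^{-1}R_2v.$$
So $\mu\kappa$ is an eigenvalue of the constant matrix $x$. Hence $\kappa$ is constant, and letting $z\to\infty$ gives $\kappa=1$.

We may now assume that both $F_j=\ker E_j$ are non-zero. Note that $F_j$ is $a_j$-invariant and that $F_1\cap\ker\phi=F_2\cap\ker\phi$. If $F_2\subset\ker\phi$, the last identity in (\ref{rel}) shows that $a_1^{-1}F_2\subset F_1\cap\ker\phi=F_2$. If $F_1\subset\ker\phi$, it shows likewise that $a_2F_1\subset F_1$. If neither inclusion holds, then $v$ lies in the images of both $E_1$ and $E_2$, so these images coincide. In each case $a_1$ and $a_2$ preserve a common proper non-zero subspace, a contradiction.
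\end{proof}

\paragraph{Proof of Proposition \ref{large}.} If $N=2$, any two non-scalar classes have dense product by Lemma \ref{rankone}, so Theorem \ref{t2} applies. Let $N\ge3$. As before, it suffices to find a transversely framed representation with $c_i\in\overline{C_i}$.

Suppose first that Lemma \ref{partition} applies, and number the parts so that $|I_1|\ge2$. Choose a pair of pants in $S$ whose boundary circles enclose the three parts, and complete it to a pants decomposition. If $I_j=\{i\}$, put $D_j=C_i$. Otherwise the $j$-th circle is the outer cuff of a block. All the classes have type $\alpha$ by Lemma \ref{type}. By Lemmas \ref{block} and \ref{rank}, this block has a transversely framed representation whose outer class $D_j$ satisfies $r(D_j)\ge r_{I_j}$.

We make the choice for $I_1$ last. Start from a point with outer holonomy $s\alpha^\vee(t)$, with $|t|$ very large, and perturb it slightly so that $r(D_1)\ge r_{I_1}$. This is possible because $\widetilde M\to M$ is \'etale. The framing eigenvalues then have sizes comparable to $|t|$ and $|t|^{-1}$, while all other eigenvalues stay in a fixed compact subset of $\C^*$. So Lemma \ref{exist} applies. Lemma \ref{pants} now gives a representation of the central pair of pants that is transverse for the frames inverse to those of the blocks. Glue it to the blocks.

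It remains to treat $b=4$, $N=2m$ and all $r_i=m$. Some eigenvalue $\nu$ of $C_i$ has exactly $m$ Jordan blocks. So $\overline{C_i}$ contains a direct sum of $m$ non-scalar $2\times2$ matrices $c_{ij}$, $j\in\mathbb Z/m$, each having $\nu$ as an eigenvalue. Since the product of all the determinants is $1$, we can solve
$$p_jq_j=\det(c_{1j}c_{2j}),\qquad p_{j+1}q_j=\det(c_{3j}c_{4j})^{-1}\qquad(j\in\mathbb Z/m).$$
Write $\C^N=F^+\oplus F^-$, with bases $e_j^+$ and $e_j^-$. Define $x$ by $xe_j^+=tp_je_j^+$ and $xe_j^-=t^{-1}q_je_j^-$, for a general $t$. By Lemma \ref{rankone} for $GL_2$, we can write $x=c_1c_2$ and $x^{-1}=c_3c_4$ with $c_i\in\overline{C_i}$. We can do so with $(c_1,c_2)$ acting irreducibly on each plane $\langle e_j^+,e_j^-\rangle$, and $(c_3,c_4)$ acting irreducibly on each plane $\langle e_{j+1}^+,e_j^-\rangle$. Then $c_1F^+\cap F^+=0$ and $c_3F^-\cap F^-=0$.

Take $V=\Lambda^m\C^N$ with the wedge pairing. Frame the curve with holonomy $x$ by the cocharacter with weights $\pm1$ on $F^\pm$. Its two lines are $\Lambda^mF^\pm$, so the framing is transverse. \qed

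\subsection{Lowering the rank}

The following is a step of Katz's algorithm \cite{Katz}, extended to closures of classes in the manner of \cite{CBS}. We derive it from the formulas of Dettweiler and Reiter, since we need an equivariant isomorphism of varieties.

\begin{lemma}\label{mc}
Suppose that $N\ge2$, that $\sum r_i<2N$, and that there is an irreducible representation with $c_i\in C_i$ for all $i$. Then $\X_\cC$ is equivariantly isomorphic to a relative character variety of $S$ of rank $\sum r_i-N<N$.
\end{lemma}

\begin{proof}
Rescale each class so that $\rk(c_i-1)=r_i$. Then $\X_\cC$ becomes the variety of semisimple tuples $A$ with $A_i\in\overline{C_i}$ and $A_1\cdots A_b=\lambda^{-1}$, for a fixed scalar $\lambda$. The group $\Mod(S)$ acts by pure braids, and these commute with rescaling. Let $A^0$ be the given irreducible tuple. Scott's inequality \cite{Sc} says that a non-trivial irreducible tuple with product $1$ has $\sum\rk(A_i-1)\ge2N$. So $\lambda\ne1$.

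We recall the construction of \cite{DR}, in the conventions of \cite[Section 2]{DR2}. Let $B_i$ be the operator on $(\C^N)^b$ that agrees with the identity outside its $i$-th block row, which is
$$\big(\lambda(A_1-1),\dots,\lambda(A_{i-1}-1),\ \lambda A_i,\ A_{i+1}-1,\dots,A_b-1\big).$$
Let $\chi_i$ be the rank one tuple with $\lambda$ in place $i$ and $1$ elsewhere. The tuple $B$ acts by $\chi_i$ on the copy of $\ker(A_i-1)$ in the $i$-th summand. It acts trivially on the $N$-dimensional space of vectors $(A_2\cdots A_bv,\dots,A_bv,v)$, which contains the image of $B_1\cdots B_b-\lambda$. The quotient of $B$ by the direct sum of these subspaces is a tuple $MC_\lambda(A)$ with product $\lambda$.

The functor $MC_\lambda$ preserves direct sums and commutes with braids up to conjugacy. It kills the $\chi_i^{-1}$. It sends every other irreducible tuple with product $\lambda^{-1}$ to an irreducible tuple, and on these $MC_{\lambda^{-1}}$ is its inverse. See \cite[Theorems 3.5 and 5.1, Corollary 3.6]{DR} and \cite[Theorem 2.4]{DR2}.

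Put $k_i=r_i-\rk(A_i-1)\ge0$ and
$$\Theta(A)=MC_\lambda(A)\oplus\bigoplus_i\chi_i^{\oplus k_i}.$$
This tuple has rank $\sum r_i-N$. Its character is that of $B$ minus the fixed character $N+\sum(N-r_i)\chi_i$. Since traces generate the coordinate ring of a $GL$ character variety, $\Theta$ is an equivariant morphism.

Next we locate its boundary classes. Let $T_i$ be the $r_i\times r_i$ matrix formed by the action of $A_i$ on $\C^N/\ker(A_i-1)$, together with an identity block of size $k_i$. The formula for $B_i$ gives linear maps $u,v$ with $\Theta(A)_i=1+uv$ and $1+vu=\lambda T_i$. Hence, for $k\ge1$ and $\nu\ne1$,
$$\rk(\Theta(A)_i-1)^k\le\rk(\lambda T_i-1)^{k-1},\qquad\dim\ker(\Theta(A)_i-\nu)^k=\dim\ker(\lambda T_i-\nu)^k.$$
In particular, convolution does not increase $\rk(A_i-1)$. Being invertible on $A^0$, it preserves this rank there. So for $A^0$ the map $u$ is injective, $v$ is surjective, and the inequality above is an equality. We also have
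$$\rk(T_i-1)^k=\rk(A_i-1)^{k+1},\qquad\dim\ker(T_i-\nu)^k=\dim\ker(A_i-\nu)^k.$$
The closure of a conjugacy class is defined by upper bounds on the ranks of all powers of all scalar shifts. It follows that $\Theta(A)_i$ lies in the closure of the class $C_i'$ of $\Theta(A^0)_i$.

The same construction with $\lambda^{-1}$, the classes $C_i'$ and the same integers $r_i$ gives a morphism in the other direction. The composite preserves all irreducible summands of $A$ other than the $\chi_i^{-1}$. The multiplicities of the latter are determined by the fixed characteristic polynomials of the $A_i$. So the composite is the identity, and by symmetry $\Theta$ is an isomorphism. Finally, rescale one class to make the product $1$.
\end{proof}

\paragraph{Proof of Theorem \ref{t3}.} We use induction on $N$, and for fixed $N$ on $\sum\dim C_i$. If $N=1$, then $\X_\cC$ is a point, and we take $\mathcal I=\{\emptyset\}$.

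Suppose $\sum r_i\ge2N$, and let $I=\{i:r_i>0\}$. After rescaling, the classes outside $I$ are trivial. So $\X_\cC$ is a relative character variety of the capped surface, on which $f$ acts as $f_I$. If $|I|\le3$, both the degree and $\|f_I\|$ are bounded. Otherwise apply Proposition \ref{large}.

Suppose $\sum r_i<2N$. If there is an irreducible representation with $c_i\in C_i$ for all $i$, apply Lemma \ref{mc} and induction. If not, $\X_\cC$ is covered by the images of finitely many equivariant maps of two kinds:
\begin{enumerate}
\item inclusions of $\X_{\cC'}$, where $C_i'\subset\overline{C_i}$ and $\cC'\ne\cC$;
\item direct sum maps from $\X_{\cC'}\times\X_{\cC''}$, where both ranks are positive and $C_i'\oplus C_i''\subset\overline{C_i}$.
\end{enumerate}
These maps are finite, because the trace of an element on a summand is a sum of roots of its full characteristic polynomial. By Corollary \ref{compare}, $\deg(f;\X_\cC)$ is comparable to the largest of the degrees on the non-empty sources. The degree on a product is the maximum of the degrees on its factors. So we may take $\mathcal I$ to be the union of the families given by induction. The formula for the entropy follows from Proposition \ref{stretch}. \qed

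\paragraph{Example.} Take an irreducible rank four representation of $S_{0,5}$ in which $c_1,\dots,c_4$ are complex reflections and $c_5$ is diagonalizable with two double eigenvalues. Such representations arise by convolution from rank two. Here $(r_i)=(1,1,1,1,2)$, so Lemma \ref{mc} lowers the rank to two. The fifth class becomes scalar and the other four do not. Thus $\ealg(f;\X_\cC)=\rho(f_{\{1,2,3,4\}})$, although none of the five original classes is scalar.

\end{document}
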